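\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{MS(E,\gamma,\alpha)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
\large\bfseries An elementary proof that the Kakimizu complex is contractible
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Przytycki and Schultens proved that the Kakimizu complex
of a knot, and its generalisation to a homology class in a
$3$--manifold, is contractible. We give a short proof in the same
generality. A counting argument realises any finite subcomplex by
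actual surfaces, and taking minima of their height functions
contracts it. We use no least area surfaces, and we never need
cut-and-paste to be well-defined on isotopy classes.
\end{abstract}

\section{Introduction}

The Kakimizu complex of a knot \cite{K} has a vertex for each
isotopy class of minimal genus Seifert surfaces, and a simplex for
each finite set of classes any two of which have disjoint
representatives. We work with the generalisation introduced by
Przytycki and Schultens \cite{PS}.

Throughout, $E$ is a compact, connected, oriented $3$--manifold
that is irreducible and $\partial$--irreducible. We are given a
system $\gamma$ of disjoint oriented simple closed curves
separating no component of $\partial E$, and a class
$\alpha\in H_2(E,\partial E,\Z)$ with $\partial\alpha=[\gamma]$.
Properly embedded oriented surfaces representing $\alpha$, with
boundary homotopic to $\gamma$, are called \emph{spanning
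surfaces}. They may be disconnected. A spanning surface is
\emph{minimising} if it has no sphere components and has the
largest Euler characteristic among such spanning surfaces. It is
\emph{reduced} if no non-empty union of its components is zero in
$H_2(E,\partial E,\Z)$. It has \emph{minimal genus} if it is both
minimising and reduced. The vertices of the flag complex $\M$ are
the isotopy classes of minimal genus spanning surfaces. Two of them
are adjacent if they have representatives at \emph{Kakimizu
distance} one (see Section~\ref{sec:height}).

Some convention on closed components is needed, because adding a
null-homologous torus does not change the Euler characteristic. In
\cite{PS} the complement of a spanning surface is taken to be
connected, which forces the surface to be reduced. We do not assume
that complements are connected; when they are, our complex is the
one in \cite{PS}. For a link exterior, with $\gamma$ the union of
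the longitudes, reduced just means without closed components.

Connectedness of the complex is due to Scharlemann--Thompson
\cite{ST} for knots and to Kakimizu \cite{K} for links. Simple
connectedness for knots is due to Schultens \cite{S}. Our purpose
is to reprove the following, which settled a conjecture of
Kakimizu.

\begin{theorem}[{\cite[Theorem 1.1]{PS}}]
\label{thm:main}
The complex $\M$ is contractible.
\end{theorem}

The proof in \cite{PS} constructs a projection and an order on the
set of isotopy classes. That these are well-defined rests on a
theorem of Oertel \cite{O} and on a variant of a result of Sakuma
\cite[Proposition 4.8]{Sa}. For links, Haettel
\cite[Section 9.7]{Hae} derives contractibility from simple
connectedness and a local condition of non-positive curvature.
Recently Pan, You, Zhou and Chen \cite{PYZC} proved that the complex
of all incompressible Seifert surfaces of a knot is contractible,
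and recovered Theorem~\ref{thm:main} for knots. They dispense with
the projection, but use Kakimizu's connectedness theorem together
with existence, regularity and disjointness of area minimisers.

We use none of these results. Apart from general position, the loop
theorem and the bigon criterion for curves, we quote a single
classical fact: Waldhausen's description of incompressible surfaces
in a product (Theorem~\ref{thm:W}). Our construction depends on
choices, and we do not reprove the fixed-point theorems of
\cite{PS}.

\medskip
\textbf{Outline of the idea.} A spanning surface is the set where
an integer-valued \emph{height function} on the infinite cyclic
cover jumps. Suppose that the vertices $v$ of a finite subcomplex
$K$ have representatives, with height functions $h_v$, which
realise all the edges of $K$ at once. If $s$ is one more height
function, then the maps
$$v\mapsto\min(h_v,\,s-k),\qquad k=0,1,2,\ldots$$
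lead from the inclusion of $K$ to a constant map.

To find the representatives, we first realise each edge
separately. Whenever two of the components used are isotopic, we
record the isotopy as a chain of surfaces in which consecutive ones
are parallel. We then make the whole collection as simple as
possible, keeping disjoint surfaces disjoint. In a simplest
collection no two surfaces are parallel. So every chain has
collapsed, and each vertex is left with one representative.

\medskip
\textbf{Sources of the ideas.} Cut-and-paste in the cyclic cover
(Lemma~\ref{lem:minmax}) is Kakimizu's \cite{K}. The sequence of
minima is his construction iterated, as in \cite{PS}, and the order
in Section~\ref{sec:contractibility} is the order of \cite{PS} read
on representatives. Schultens \cite{S} chooses simultaneous
representatives by minimising area. Our count of triple points and
double curves imitates the exchange arguments for least area
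surfaces \cite{FHS}. The overall plan resembles Hatcher's second
proof that the cycle complex of a surface is contractible
\cite{Hat}, which also removes null-homologous parts at the end.
The ingredient that we have not seen elsewhere is the collapsing of
chains.

\medskip
\textbf{Organisation of the article.} Height functions are
introduced in Section~\ref{sec:height}, and the representatives are
found in Section~\ref{sec:realisation}. In Section~\ref{sec:tori}
we show that tori created by cut-and-paste do no harm.
Section~\ref{sec:contractibility} contains the proof of
Theorem~\ref{thm:main}.

\section{Height functions}
\label{sec:height}

In this section we encode surfaces by functions, so that
cut-and-paste becomes the operation of taking a minimum or a
maximum. Corners of surfaces are rounded without comment. We first
collect some consequences of the definitions.

\begin{rem}
\label{rem:basic}
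\begin{enumerate}[(i)]
\item The components of $\gamma$ are linearly independent in
$H_1(\partial E,\Z)$, so they are essential and pairwise
non-isotopic. By independence, a surface in the class $\alpha$ is a
spanning surface as soon as each of its oriented boundary curves is
homotopic to a component of $\gamma$. For the same reason, a
null-homologous union of components of a spanning surface is
closed.
\item By $\partial$--irreducibility, no component of a spanning
surface is a disc, so all components other than spheres have
$\chi\leq 0$. Hence deleting a null-homologous union of components
from a minimising surface leaves a minimising surface. Spanning
surfaces exist, as regular fibres of suitable maps $E\to S^1$, and
spheres are null-homologous. Thus $\M$ is non-empty.
\item A minimal genus surface is incompressible. Indeed, a
compression raises $\chi$, so it would have to create a sphere, and
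the compressed component would be a null-homologous torus. By the
loop theorem, the components are $\pi_1$--injective.
\end{enumerate}
\end{rem}

Let $p\colon\widetilde E\to E$ be the $\Z$--cover determined by the
class in $H^1(E,\Z)$ dual to $\alpha$, and let $\tau$ be the
positive generator of $\Z$.

\begin{defin}
A \emph{height function} of an oriented surface $S\subset E$ is a
function $h\colon\widetilde E\to\Z$ with $h\circ\tau=h+1$ that is
locally constant off $p^{-1}(S)$ and rises by $1$ when $p^{-1}(S)$
is crossed in the positive direction. On $p^{-1}(S)$ it takes the
larger of the two nearby values.
\end{defin}

A surface has a height function exactly when it represents
$\alpha$, and the function is then unique up to an additive
constant. The difference of height functions of $S$ and $R$
descends to $E$. Its maximum minus its minimum, taken off
$S\cup R$, is the \emph{Kakimizu distance} $d(S,R)$. When
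complements are connected, their lifts are the level sets of the
height functions, so this agrees with \cite[Definition 2.1]{PS}.

Thus $d(S,R)\leq 1$ means that the height functions can be chosen
to satisfy $g\leq h\leq g+1$. Such surfaces may touch but cannot
cross. A small isotopy therefore makes them disjoint, keeping
$d\leq1$.

\begin{lemma}
\label{lem:minmax}
Let $S,R$ be transverse minimising surfaces with disjoint
boundaries, and with height functions $g,h$. Assume that no curve
of $S\cap R$ bounds a disc in $S$ or in $R$. Then $\min(g,h)$ and
$\max(g,h)$ are height functions of minimising surfaces contained
in $S\cup R$.
\end{lemma}

\begin{proof}
Cut $S$ and $R$ along $S\cap R$ into pieces. Across each piece
exactly one of $\min(g,h)$ and $\max(g,h)$ jumps, and it rises by
$1$ in the positive direction. Near a curve of $S\cap R$ we have
$g=a+\one_{\{x\geq0\}}$ and $h=b+\one_{\{y\geq 0\}}$ in suitable
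coordinates, so the minimum jumps across two of the four
half-planes and the maximum across the other two. Hence the pieces
assemble into two embedded surfaces $P,Q$ with these height
functions, and
$$\chi(P)+\chi(Q)=\chi(S)+\chi(R).$$
By Remark~\ref{rem:basic}(i), both are spanning surfaces. No piece
is a disc or a sphere, so neither $P$ nor $Q$ has a sphere
component. Since $\chi(S)=\chi(R)$ is maximal, both are minimising.
\end{proof}

\section{Simultaneous realisation}
\label{sec:realisation}

In this section $K$ is a non-empty finite subcomplex of $\M$. We
prove the following.

\begin{prop}
\label{prop:realisation}
There are representatives $S_v$ of the vertices $v$ of $K$, and a
minimising surface $S$, such that
\begin{enumerate}[(i)]
\item $d(S_v,S_w)\leq 1$ for every edge $vw$ of $K$,
\item each pair $S,S_v$ satisfies the hypotheses of
Lemma~\ref{lem:minmax},
\item all these surfaces are subcomplexes of one triangulation of
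$E$.
\end{enumerate}
\end{prop}

Here is the result of Waldhausen that we need.

\begin{theorem}[{\cite[Proposition 3.1 and Corollary 3.2]{W}}]
\label{thm:W}
Let $W$ and $Q$ be compact connected orientable surfaces other than
spheres. Suppose that $Q$ is properly embedded and incompressible
in $W\times[0,1]$, with $\partial Q\subset W\times\{0\}$. Then $Q$
is parallel to a subsurface of $W\times\{0\}$.
\end{theorem}

A \emph{sheet} is a component of a minimal genus spanning surface,
with its orientation forgotten. Two disjoint sheets are
\emph{parallel} if they cobound a product $W\times[0,1]$ with
$\partial W\times[0,1]\subset\partial E$. A \emph{family} is a
finite set of sheets in general position. A \emph{weighted surface}
in a family is a set of disjoint members, each with an orientation
and a positive integer weight. It represents the isotopy class
obtained by taking that many parallel copies of each member. Its
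height function jumps by the weights, and $d$ is defined as before.

\begin{defin}
A family is \emph{admissible} if it satisfies the following.
\begin{enumerate}[(a)]
\item Any two equal or adjacent vertices of $K$ are represented by
weighted surfaces $R,R'$ in the family such that $d(R,R')\leq1$ and
any two sheets of $R\cup R'$ are disjoint or equal.
\item Any two isotopic members are joined by a chain of members in
which consecutive ones are parallel.
\end{enumerate}
The \emph{complexity} of a family is $(n,b,t,c)$, ordered
lexicographically. Here $n$ is the number of members, $b$ the
number of crossings of their boundary curves, $t$ the number of
triple points, and $c$ the number of double curves, that is,
components of the intersections of two members.
\end{defin}

Admissible families exist. To get (a), choose representatives
separately for each vertex and each edge of $K$, and take their
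components. If $F_u$, $u\in[0,1]$, is an isotopy between two of
these components, then a push-off of $F_{u_0}$ is parallel to $F_u$
for all $u$ near $u_0$. By compactness, adding finitely many sheets
gives (b). A small perturbation achieves general position and
preserves both conditions.

\begin{lemma}
\label{lem:least}
In an admissible family of least complexity, the members have
disjoint boundaries, no double curve bounds a disc in a member, and
no two members are isotopic.
\end{lemma}

\begin{proof}
We prove the three assertions in turn. Each time, assuming the
contrary, we find members $F\neq G$ and a region $N$ lying between
$A\subset F$ and $B\subset G$, such that
\begin{equation}
\tag{$*$}
\parbox{0.8\textwidth}{$N$ meets $G$ only in $B$, and $N$ misses
every member other than $F$ that is disjoint from $G$.}
\end{equation}
If $F$ meets $G$, we then \emph{push} $G$ across $N$, so that $B$
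is replaced by a copy of $A$ lying just beyond $A$. By $(*)$, this
is done by an ambient isotopy supported away from the members
disjoint from $G$. So every set of pairwise disjoint members changes
by an ambient isotopy, and the family remains admissible.

\medskip
\noindent\emph{Step 1. Boundaries.} Suppose $b>0$. Any two boundary
curves are isotopic to disjoint ones. By the bigon criterion
\cite[Proposition 1.7]{FM}, there is a disc $N\subset\partial E$
with two convex corners, bounded by arcs $A\subset\partial F$ and
$B\subset\partial G$. Among all such bigons, with either side in the
role of $A$, choose one with the fewest crossings in the interior
of $A$. A boundary curve violating $(*)$ could neither cross $B$
nor lie inside $N$. It would thus cut off a bigon with a side in
the interior of $A$, contradicting our choice. So $(*)$ holds.
Since $A$ has no more crossings than $B$, the push lowers $b$ by at
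least $2$, a contradiction.

\medskip
From now on $b=0$, so double curves are closed. Let $A$ be a
subsurface of a member, whose frontier $\delta$ in that member is a
union of double curves. The \emph{cost} of $A$ is the
lexicographically ordered pair consisting of the number of triple
points in $A\setminus\delta$ and the number of double curves
contained in $A\setminus\delta$.

Suppose that $(*)$ holds, that $A$ and $B$ have the same frontier
$\delta\neq\emptyset$, and that $A$ costs no more than $B$. We claim
that the push lowers the complexity. It does not change $n$ or $b$.
It removes the triple points in $B$, including those on $\delta$,
and creates a copy of each triple point in $A\setminus\delta$. So
$t$ does not increase. If $t$ is unchanged, then $\delta$ has no
triple points, and $A$ and $B$ have equally many. In that case no
other double curve meets $\delta$. The double curves in $B$,
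including $\delta$, are then replaced by copies of those in
$A\setminus\delta$, and $c$ drops. This proves the claim.

\medskip
\noindent\emph{Step 2. Discs.} Among all discs in members that are
bounded by double curves, let $A\subset F$ be a cheapest one, with
$\partial A\subset F\cap G$. By Remark~\ref{rem:basic}(iii),
$\partial A$ also bounds a disc $B\subset G$. A member equal to or
disjoint from $G$ cannot meet the interior of $A$, since it would
cut off a cheaper disc. In particular $A\cup B$ is a sphere, and it
bounds a ball $N$. A sheet is not null-homologous, so it cannot lie
in $N$. This gives $(*)$, and the claim yields a contradiction.

\medskip
\noindent\emph{Step 3. Products.} Let $W$ be a compact connected
surface and let $\delta$ be a possibly empty union of components of
$\partial W$. By a \emph{product region} between $F$ and $G$ we mean
an embedded copy $N$ of $W\times[0,1]$, with the intervals over
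$\delta$ collapsed to points, whose \emph{faces} $A=W\times\{0\}$
and $B=W\times\{1\}$ lie in $F$ and $G$, respectively. We require
that $N$ fills one of the four quadrants along each curve of
$\delta$, and that $N\cap\partial E$ consists of the annuli
$(\partial W\setminus\delta)\times[0,1]$. Other parts of $F$ and $G$
may pass through $N$.

Suppose that two members are isotopic. By (b), some two are
parallel, so there is a product region. Among the finitely many
product regions, with either face in the role of $A$, choose one
with $A$ cheapest and, subject to that, with $N$ minimal under
inclusion.

If $(*)$ fails, there is a member $H\neq F$, equal to or disjoint
from $G$, and a component $Q\neq B$ of $H\cap N$. Since $Q$ misses
$B$, its boundary lies in the interior of
$A^+=A\cup(N\cap\partial E)$, and we can regard $N$ as
$A^+\times[0,1]$. By Step 2 and Remark~\ref{rem:basic}, no curve of
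$\partial Q$ bounds a disc in $H$. A curve in $Q$ that is
null-homotopic in $N$ bounds a disc in $H$, and this disc must
therefore lie in $Q$. So $Q$ is incompressible in $N$. By
Theorem~\ref{thm:W}, it is parallel to a subsurface $Q'\subset A^+$
through a region $N'\subsetneq N$. Each annulus of
$N\cap\partial E$ contains at most one curve of $\partial H$,
because no two such curves are isotopic. Hence $Q'$ is the union of
$A'=Q'\cap A$ and some collars lying in $\partial E$. So $N'$ is a
product region between $F$ and $H$, with faces $A'$ and $Q$. As
$A'\subset A$ costs no more than $A$, this contradicts our choice.
Thus $(*)$ holds.

If $\delta\neq\emptyset$, the claim yields a contradiction. If
$\delta=\emptyset$, then $A=F$ and $B=G$. We slide $G$ across $N$
onto $F$ and identify the two, which lowers $n$. It remains to
check admissibility. By $(*)$, a set of pairwise disjoint members
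that does not contain both $F$ and $G$ changes by an ambient
isotopy. This preserves (b), and also (a) unless both $F$ and $G$
occur in $R\cup R'$. In that case no other sheet of $R\cup R'$
meets $N$. If $F$ and $G$ belong to the same weighted surface, then
they are coherently oriented, since that surface is reduced, and we
add their weights. Thus $R$ and $R'$ keep their isotopy classes.
The difference of their height functions is unchanged outside $N$,
and inside $N$ it now takes the value it had on the other side of
$G$. So we still have $d(R,R')\leq 1$, and the new family is
admissible. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realisation}]
Take an admissible family of least complexity. No two members are
isotopic. Nor is a sheet isotopic to itself with the opposite
orientation, since its class in the torsion-free group
$H_2(E,\partial E,\Z)$ is non-zero. Hence each vertex $v$ of $K$ is
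represented by only one weighted surface in the family, and these
weighted surfaces satisfy (a) for all edges at once.

Replace each member by a thin stack of many parallel copies. Form
$S_v$ by using, for a member of weight $m$, the first $m$ copies in
its stack. For an edge $vw$, condition (a) implies that the two
weights of a member differ by at most $1$, and that its
orientations agree if both weights are positive. So the difference
of the height functions of $S_v$ and $S_w$ jumps across at most one
copy in each stack, and takes the same values as before. This gives
(i). Let $S$ be a parallel copy of one of the $S_v$, made from
unused copies in the stacks. Then (ii) follows from
Lemma~\ref{lem:least}, and (iii) from general position.
\end{proof}

\section{Discarding tori}
\label{sec:tori}

The surfaces produced by Lemma~\ref{lem:minmax} need not be
reduced. In this section we introduce a complex $Y$ in which this
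is allowed, and retract it onto its reduced part. We fix a
triangulation $\T$ of $E$ and lift it to $\widetilde E$.

\begin{defin}
A \emph{cut} is an integer-valued function $h$ on the vertices of
$\widetilde E$ that satisfies $h\circ\tau=h+1$ and changes by at
most $1$ along each edge. Let $\Sigma(h)\subset E$ be the normal
surface that crosses once each edge along which $h$ changes, and
crosses no other edge. We orient it so that $h$ extends to its
height function.

Let $Y$ be the finite flag complex whose vertices are the cuts $h$
with $\Sigma(h)$ minimising, taken up to additive constants. Two of
them are adjacent if they can be written as $h$ and $h-\one_W$,
where $W$ is a non-empty proper set of vertices of $\T$. Let
$X\subset Y$ be the subcomplex spanned by the $h$ with $\Sigma(h)$
reduced.
\end{defin}

\begin{rem}
\label{rem:levels}
Let $h$ and $h'=h-\one_W$ be cuts, and extend $f=(h+h')/2$ affinely
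over the simplices. Then $\lfloor f+\frac34\rfloor$ and
$\lfloor f+\frac14\rfloor$ restrict to $h$ and $h'$, and their
difference takes values in $\{0,1\}$. They are height functions of
disjoint normal surfaces, which cross each edge only in the
direction of increasing $f$. These surfaces are therefore copies of
$\Sigma(h)$ and $\Sigma(h')$ at Kakimizu distance at most $1$. In
particular, $h\mapsto[\Sigma(h)]$ defines a simplicial map
$X\to\M$.
\end{rem}

\begin{prop}
\label{prop:retract}
The complex $Y$ deformation retracts onto $X$.
\end{prop}

For a knot exterior this proposition can be skipped. There, keeping
only the component of $\Sigma(h)$ with boundary extends the map
$X\to\M$ to $Y$, which is all that we will use.

For the proof, call a non-empty proper set $U$ of vertices of $\T$
a \emph{plateau} of $h$ if $h$ rises along every edge entering $U$.

\begin{lemma}
\label{lem:plateau}
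If $U$ is a plateau of a cut $h$, then $h-\one_U$ is a cut, and
$\Sigma(h-\one_U)$ is obtained from $\Sigma(h)$ by deleting a
non-empty null-homologous union of components. Conversely, if
$\Sigma(h)$ has such a union of components, then $h$ has a plateau.
\end{lemma}

\begin{proof}
On a tetrahedron with vertices both in and outside $U$, the cut $h$
equals $\one_U$ plus a constant. The discs of $\Sigma(h)$ in these
tetrahedra thus form the frontier of a regular neighbourhood of the
subcomplex spanned by $U$. This is the union to be deleted.
Conversely, intersection with a non-empty null-homologous union of
components defines a cocycle on the edges of $\T$, which is the
coboundary of a non-constant function. The vertices where that
function is largest form a plateau.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
Fix a cut $s$, and a linear order $\preceq$ on the sets of vertices
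of $\T$ that extends inclusion. For a vertex $h$ of $Y$, let $U(h)$
be its last plateau. For $h$ in $X$ there is none, and we put
$U(h)=\emptyset$. For $h$ outside $X$, let $\lambda(h)$ be the mean
of $h-s$ over $U(h)$ minus its mean over the remaining vertices of
$\T$. We delete the vertices outside $X$ one at a time, in
decreasing lexicographic order of $(U(h),\lambda(h))$, breaking
ties arbitrarily. It suffices to show that the link of each vertex
is contractible at the moment of its deletion.

Let $h$ be this vertex and put $U=U(h)$. Let $\LL$ consist of the
non-empty proper sets $W$ for which $h-\one_W$ is a vertex of $Y$
not yet deleted. Two such vertices are adjacent exactly when the
sets are nested, so the link is the order complex of
$(\LL,\subset)$. We will show that $U\in\LL$, and that $W\in\LL$
implies $W\cap U\in\LL$. The inclusions $W\supset W\cap U\subset U$
then give a homotopy from the identity of the link to a constant
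map.

By Lemma~\ref{lem:plateau} and Remark~\ref{rem:basic}(ii),
$h-\one_U$ is a vertex of $Y$. Its plateaus are plateaus of $h$
other than $U$. Hence $U\in\LL$.

Now let $W\in\LL$ and put $h'=h-\one_W$, so that $U(h')\preceq U$.
If $W$ missed $U$, then $U$ would be a plateau of $h'$. We would
have $U(h')=U$ and $\lambda(h')>\lambda(h)$, so $h'$ would already
be deleted. Thus $W\cap U\neq\emptyset$. Consider the cut
$$h''=h-\one_{W\cap U}=\max(h',\,h-\one_U).$$
Realise $\Sigma(h')$ and $\Sigma(h-\one_U)\subset\Sigma(h)$
disjointly as in Remark~\ref{rem:levels}. By
Lemma~\ref{lem:minmax}, $h''$ extends to the height function of a
minimising surface made of their components. That surface is normal
and crosses each edge in only one direction, so it is
$\Sigma(h'')$. Hence $h''$ is a vertex of $Y$.

It remains to see that $h''$ has not been deleted. If $U(h'')=U$,
then $\lambda(h'')<\lambda(h)$. So it is enough to prove
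$V\preceq U$ for each plateau $V$ of $h''$, and we may assume
$V\not\subset U$. Since $h''=h$ outside $U$, the cut $h$ rises along
every edge entering $U\cup V$. As $U$ is the last plateau of $h$,
the set $U\cup V$ must contain all the vertices. Thus every edge
entering $V$ starts in $U$. It also ends in $U$, because $h''$
cannot rise along an edge leaving $U$. On $U$ we have $h''=h'$. So
$V$ is a plateau of $h'$, and $V\preceq U(h')\preceq U$.
\end{proof}

\section{Contractibility}
\label{sec:contractibility}

In this section we carry out the contraction announced in the
Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Whitehead's theorem, we only need to show that the inclusion of
each non-empty finite subcomplex $K$ into $\M$ is null-homotopic.
Take the surfaces $S_v$ and $S$ from
Proposition~\ref{prop:realisation}, with height functions $h_v$ and
$s$. Add constants to the $h_v$ so that
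$$\max(h_v-s)=0.$$
For an edge $vw$, the difference $h_w-h_v$ takes values in
$\{j,j+1\}$ for some integer $j$. The normalisation forces
$j\leq0\leq j+1$. Hence, after possibly interchanging $v$ and $w$,
we have
\begin{equation}
\label{eq:order}
h_v\leq h_w\leq h_v+1.
\end{equation}
In particular, the partial order on the vertices of $K$ given by
$h_v\leq h_w$ is linear on each simplex.

Let $\T$ be the barycentric subdivision of the triangulation in
Proposition~\ref{prop:realisation}(iii), and let $X\subset Y$ be the
associated complexes. Suppose that a surface with height function
$h$ is a subcomplex of the unsubdivided triangulation. Then $h$
restricts to a cut, and $\Sigma(h)$ is a parallel copy of the
surface, since it is the projection of the frontier of a regular
neighbourhood of $\{h\geq1\}$. By Lemma~\ref{lem:minmax}, for each
integer $k\geq0$ we therefore obtain a vertex
$$\phi_k(v)=\min(h_v,\,s-k)$$
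of $Y$. Whenever \eqref{eq:order} holds, including the case $v=w$,
we have
\begin{gather*}
\phi_k(v)\leq\phi_k(w)\leq\phi_k(v)+1,\\
\phi_{k+1}(v)\leq\phi_k(w)\leq\phi_{k+1}(v)+1.
\end{gather*}
Since $Y$ is flag, the first line shows that $\phi_k\colon K\to Y$
is simplicial. Give $K\times[k,k+1]$ the usual prism triangulation,
whose edges outside the two ends join $(v,k+1)$ to $(w,k)$, for
equal or adjacent $v,w$ with $h_v\leq h_w$. The second line shows
that $\phi_k$ and $\phi_{k+1}$ extend to a simplicial map on it. So
all the $\phi_k$ are homotopic in $Y$.

For large $k$, the map $\phi_k$ sends every vertex to $s-k$. On the
other hand $\phi_0(v)=h_v$, so $\phi_0$ has image in $X$. By
Proposition~\ref{prop:retract}, it is null-homotopic in $X$. Its
composition with the map $X\to\M$ of Remark~\ref{rem:levels} is the
inclusion of $K$, which is therefore null-homotopic.
\end{proof}

\begin{thebibliography}{PYZC}

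\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping
class groups}, Princeton Mathematical Series 49, Princeton
University Press, 2012.

\bibitem[FHS]{FHS} M.~Freedman, J.~Hass and P.~Scott, \emph{Least
area incompressible surfaces in $3$--manifolds}, Invent. Math.
\textbf{71} (1983), 609--642.

\bibitem[Hae]{Hae} T.~Haettel, \emph{A link condition for simplicial
complexes, and CUB spaces}, arXiv:2211.07857.

\bibitem[Hat]{Hat} A.~Hatcher, \emph{The cyclic cycle complex of a
surface}, arXiv:0806.0326.

\bibitem[Kak]{K} O.~Kakimizu, \emph{Finding disjoint incompressible
spanning surfaces for a link}, Hiroshima Math. J. \textbf{22}
(1992), 225--236.

\bibitem[Oer]{O} U.~Oertel, \emph{Sums of incompressible surfaces},
Proc. Amer. Math. Soc. \textbf{102} (1988), 711--719.

\bibitem[PYZC]{PYZC} G.~Pan, C.~You, J.~Zhou and Y.~Chen,
\emph{Exchange complexes and contractibility of the complex of
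incompressible Seifert surfaces}, arXiv:2609.09224.

\bibitem[PS]{PS} P.~Przytycki and J.~Schultens,
\emph{Contractibility of the Kakimizu complex and symmetric Seifert
surfaces}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1489--1508.
We follow the version arXiv:1004.4168.

\bibitem[Sak]{Sa} M.~Sakuma, \emph{Minimal genus Seifert surfaces
for special arborescent links}, Osaka J. Math. \textbf{31} (1994),
861--905.

\bibitem[ST]{ST} M.~Scharlemann and A.~Thompson, \emph{Finding
disjoint Seifert surfaces}, Bull. London Math. Soc. \textbf{20}
(1988), 61--64.

\bibitem[Sch]{S} J.~Schultens, \emph{The Kakimizu complex is simply
connected}, with an appendix by M.~Kapovich, J. Topol. \textbf{3}
(2010), 883--900.

\bibitem[Wal]{W} F.~Waldhausen, \emph{On irreducible $3$--manifolds
which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968),
56--88.

\end{thebibliography}

\end{document}
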